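# Two stiff elastic inclusions at arbitrarily small distance: logarithmic saturation of the resonances and the stress profile in the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two convex planar inclusions of relative stiffness $1/\delta$ at distance $\varepsilon$. We find the leading asymptotics of all subwavelength resonances as $\varepsilon,\delta\to0$, with no symmetry assumption and no relation between $\varepsilon$ and $\delta$. There are exactly six. The known law $\omega^2\asymp\delta/\sqrt\varepsilon$ for the top two breaks down at $\sqrt\varepsilon\asymp\delta|\log\delta|$, and these frequencies then saturate at $\omega^2\asymp1/|\log\delta|$. We bound the gradients of all six modes and compute the asymptotic gradient profile of the top two in every regime.

## 1. Introduction

### 1.1 Setting

Let $D_1^0\subset\{x_2>0\}$ and $D_2^0\subset\{x_2<0\}$ be bounded convex $C^{2,\alpha}$ domains whose boundaries pass through the origin. Let $\kappa$ be the mean of their curvatures there, and assume $\kappa>0$. Put
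$$X_1=-X_2=(0,\varepsilon/2),\qquad D_j=D_j^0+X_j,\qquad D=D_1\cup D_2,\qquad D^0=D_1^0\cup D_2^0 .$$
We identify functions on $D_j$ and $D_j^0$ by translation. Fix any $R$ with $\overline{D^0}\subset B_{R/4}$.

Let $\sigma(u)=\lambda(\operatorname{div}u)I+2\mu e(u)$, where $e(u)$ is the symmetric gradient, $\mu>0$ and $\lambda+\mu>0$. Let $\chi=1$ in $D$ and $\chi=\delta$ outside $D$. A *resonance* is an $\omega$ with $\operatorname{Re}\omega>0$ for which
$$-\operatorname{div}(\chi\sigma(u))=\rho\omega^2(\tau^2 1_D+\delta 1_{D^c})u\quad\text{in }\mathbb R^2 \tag{1}$$
has a nonzero outgoing solution, called a *mode*. This is the transmission problem of [1]. We write $z=\rho\tau^2\omega^2$ and $A=\operatorname{diag}(A_1,A_2)=\operatorname{diag}(\mu,\lambda+2\mu)$.

### 1.2 Previous results

Li, Xu and Yang [1] treat (1) when $D$ is symmetric about both axes. They find six resonances, two of which satisfy
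$$z\sim \frac{\pi A_iM_{ii}\,\delta}{\sqrt{\kappa\varepsilon}},\qquad i=1,2, \tag{2}$$
with $M$ as defined below. For $\varepsilon$ of order $\delta^\beta$, $0<\beta<2$, they give orders of blow-up for the gradients. For one mode the bound depends on an undetermined boundary mismatch.

A single disk is treated in [2], three-dimensional elastic dimers in [3], and scalar dimers in [4, 5]. All these works take the inclusions to move rigidly at leading order.

For the static problem with finite stiffness, Li and Zhang [6] recently proved $|\nabla u|\le C/(\sqrt\varepsilon+\delta+|x_1|)$ in the gap between two equal disks. They use bipolar coordinates and allow separate shear and bulk contrasts.

### 1.3 New results

Set
$$\ell=\sqrt\varepsilon+\delta,\qquad r(x)=\ell+|x|,\qquad q=\frac{\sqrt\varepsilon}{\delta}+\log\frac1\delta,$$
$$c_0=\frac{\lambda+2\mu}{2\pi\mu(\lambda+\mu)},\qquad c_1=\frac{\lambda+3\mu}{4\pi\mu(\lambda+2\mu)},\qquad 
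\mathsf C=\frac{\sqrt{\kappa\varepsilon}}{\pi\delta}A^{-1}+2c_0\log\frac1\delta\;I .$$
All limits are taken as
$$\varepsilon\to0,\qquad\delta\to0,\qquad \tau\le\tau_0,\qquad\tau^2q\to\infty. \tag{3}$$
The last condition is automatic for fixed $\tau$. It says that the top frequencies below are small. Note that $q\to\infty$ and $\delta q\to0$. Constants never depend on $\varepsilon,\delta,\tau$.

Let $\mathcal R$ be the six-dimensional space of fields that are rigid motions on each $D_j$, and let $\Pi$ be the $L^2(D)$ projection onto $\mathcal R$. Put
$$J(u)=(\Pi u)(X_1)-(\Pi u)(X_2),\qquad \mathcal H=\{\phi\in\mathcal R:J(\phi)=0\}.$$
On the four-dimensional space $\mathcal H$ of hinge motions define
$$\mathcal E(\phi)=\min\Big\{\int_{\mathbb R^2}\sigma(v):e(\bar v)\ :\ \nabla v\in L^2(\mathbb R^2),\ v=\phi\text{ on }D^0\Big\}.$$
This form is finite (see §4) and vanishes exactly on constants. Denote its eigenvalues relative to $L^2(D^0)$ by $0,0,E_3,E_4$, with $0<E_3\le E_4$.

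Let $\gamma_j$ be the centroid of $D_j^0$, let $I_j=\int_{D_j^0}|x-\gamma_j|^2$, and put
$$M=\sum_{j=1}^2\Big(\frac{I}{|D_j|}+\frac{\gamma_j^\perp\otimes\gamma_j^\perp}{I_j}\Big).$$

**Theorem 1.** There is $\omega_0>0$ such that, eventually in the limit (3), there are exactly six resonances with $|\omega|<\omega_0$, counted with multiplicity. They satisfy
$$z_1,z_2\sim\frac{2\delta}{c_1|D|\log(\tau^2/\delta)},\qquad z_3\sim\delta E_3,\qquad z_4\sim\delta E_4,\qquad z_5\sim\zeta_5,\qquad z_6\sim\zeta_6,$$
where $\zeta_5\le\zeta_6$ are the roots of $\det(M-\zeta\mathsf C)=0$.

If both centroids lie on the $x_2$-axis, these roots are
$$M_{ii}\Big/\Big(\frac{\sqrt{\kappa\varepsilon}}{\pi A_i\delta}+2c_0\log\frac1\delta\Big),\qquad i=1,2 .$$
Thus (2) holds **if and only if** $\delta\log(1/\delta)=o(\sqrt\varepsilon)$. In the opposite regime $\sqrt\varepsilon=o(\delta\log(1/\delta))$, the top frequencies are independent of $\varepsilon$ at leading order.

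To describe the modes, let $a,\beta\ge0$, not both zero, and define
$$P_{a,\beta}(s)=\frac1\pi\int_a^\infty\frac{y^2-s^2}{(y^2+s^2)^2}\,m(y)\,dy,\qquad m(y)=\Big(\frac{y-a}{y+a}\Big)^{\beta/a},$$
with $m(y)=e^{-2\beta/y}$ if $a=0$. Put
$$\mathsf P=\operatorname{diag}(P_{a,\beta_1},P_{a,\beta_2}),\qquad a=\sqrt{\varepsilon/\kappa},\qquad\beta_i=\pi c_0A_i\delta/\kappa .$$
Let $G$ be the part of the gap with $|x_1|<r_0$, for a small fixed $r_0$.

**Theorem 2.** Let $u$ be a mode for $z=z_j$ with $\|u\|_{L^2(D)}=1$. The following statements hold in $B_{R/2}$.

(a) For every $j$, $\ |\nabla u(x)|\le C|z|/(\delta\, r(x))$.

(b) For $j=3,4$, if the relative rotation of $\Pi u$ on $D_1$ and $D_2$ stays away from zero, then $\|\nabla u\|_\infty\asymp1/\ell$.

(c) For $j=5,6$, put $F=\int_{D_1}u$. Then $|F|\asymp1$, $(M-z\mathsf C)F\to0$, and uniformly in $x$,
$$\nabla u(x)=\frac z\delta\Big[1_G(x)\,\big(A^{-1}\mathsf P(x_1)F\big)\otimes e_2+o\big(1/r(x)\big)\Big].$$
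In particular,
$$\|\nabla u\|_\infty\sim\frac{|z|}{\delta}\,|A^{-1}\mathsf P(0)F|\asymp\frac1{(\sqrt\varepsilon+\delta)\big(\sqrt\varepsilon+\delta\log(1/\delta)\big)} .$$
Moreover $|\nabla u|\le C/r^2$.

Both theorems rest on a static result. For proportional moduli, its first part extends the disk estimate of [6] to general convex shapes.

**Theorem 3.** Let $u\in H^1(B_R)$ solve $-\operatorname{div}(\chi\sigma(u))=\delta f$ with $f\in L^4(B_R)$.

(a) For small $\ell$, $\ \sup_{B_{R/2}}r|\nabla u|\le C\big(\|\nabla u\|_{L^2(B_R)}+\|f\|_{L^4(B_R)}\big)$.

(b) Suppose that, along a sequence with $\ell\to0$, $f$ is bounded in $L^4$, $f\to0$ in $L^1(B_R\setminus D)$, $\int_{D_1}f\to F$, and $u\to0$ in $H^1(B_R)$. Then
$$\sup_{B_{R/2}}r\,\big|\nabla u-1_G\,(A^{-1}\mathsf P(x_1)F)\otimes e_2\big|\to0, \tag{4}$$
$$J(u)=\delta\mathsf CF+o(\delta q),\qquad\|u-\Pi u\|_{L^\infty(D)}\le C\delta\log(1/\delta). \tag{5}$$

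**Comparison with [1].** The modes numbered $(2,4)$, $(3,6)$, $(1,5)$ in [1] are our pairs $(1,2)$, $(3,4)$, $(5,6)$. Our results differ from [1] on two points.

- The constant $s_3=\frac{\lambda+\mu}{4\pi\mu(\lambda+2\mu)}$ in the logarithmic frequency law of [1] should be $c_1$. The fundamental solution depends only on $\omega x$, so $\log\omega$ and $\log|x|$ have the same coefficient.
- By Theorem 2(a), the normalized sixth and fourth modes of [1] have gradients $O(\varepsilon^{-1/2})$ and $o(\varepsilon^{-1/2})$. The lower bounds of orders $\varepsilon^{-1}$ and $\varepsilon^{-1/2}$ stated there therefore fail for normalized modes.

We do not study the additional cancellations on the line $x_1=0$ that symmetry can produce.

The heuristic of balancing a thin gap against the finite resistance of the particles goes back, for conduction, to Batchelor and O'Brien [7]. The function $P_{a,\beta}$ is the field of a line of image charges. Such lines appear for circular conductors in [8, 9].

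## 2. Preliminaries

For $|x_1|\le r_0$, write the facing boundaries as $x_2=H_j(x_1)$. Then $|H_j'(s)|\le C|s|$, and
$$h(s):=H_1(s)-H_2(s)=\varepsilon+\kappa s^2+O(|s|^{2+\alpha})\asymp\varepsilon+s^2 .$$
Let $G_L=\{|x_1|<L,\ H_2<x_2<H_1\}$, so that $G=G_{r_0}$. Let $\Sigma_j^L\subset\partial D_j$ be its two faces. Put $[u](s)=u(s,H_1(s))-u(s,H_2(s))$.

We use Korn's inequality and the standard scaled local estimates for the Lamé system with $L^4$ body force (see [10]). These are the $C^{1,1/2}$ estimates in the interior and for $C^{1,1/2}$ Dirichlet data or $C^{1/2}$ traction, and the $W^{1,4}$ estimate for bounded traction. For fixed $\varepsilon,\delta$, solutions of the transmission problem are piecewise $C^{1,1/2}$.

**Lemma 4.** Let $B$ be a ball of small radius $s$ meeting at most one inclusion, and let $-\operatorname{div}(\chi\sigma(u))=\chi k$ in $B$. For small $\delta$ and any constant vector $c$,
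$$\|\nabla u\|_{L^\infty(B/2)}+s^{1/2}[\nabla u]_{1/2;B/2}\le C\big(s^{-1}\|u-c\|_{L^\infty(B)}+s^{1/2}\|k\|_{L^4(B)}\big),$$
where the Hölder seminorm is taken on each side of the interface.

*Proof.* Scale to $s=1$ and call the bracket $Y$. Let $Y_-(t)$ and $Y_+(t)$ be the $C^{1,1/2}$ norms of $u-c$ inside and outside the inclusion, in the concentric ball of radius $t$. For $t<t'$, the traction and Dirichlet estimates give, with a fixed $N$,
$$Y_-(t)\le C\delta Y_+(t')+C(t'-t)^{-N}Y,\qquad Y_+(t)\le CY_-(t')+C(t'-t)^{-N}Y .$$
Combine them and iterate, using that $C^2\delta$ is small. ∎

**Lemma 5.** A bounded solution $V$ of the homogeneous Lamé system in a strip, with zero boundary values, vanishes.

*Proof.* The Caccioppoli and Korn inequalities give $\int_{|y_1|<k}|\nabla V|^2\le Ck^{-2}\int_{|y_1|<2k}|V|^2\to0$. ∎

For $y\in\partial D_j$, let $\Phi_y(x)F$ be Flamant's solution [11, Ch. 2] for a point force $F$ at $y$, in the tangent half-plane containing $D_j$. It has the form $\Phi_y=-c_0\log|x-y|\,I+\Psi$, where $\Psi$ is a smooth function of the polar angle. Its stress is
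$$\sigma(\Phi_yF)=-\frac2\pi\,\frac{F\cdot\xi}{|\xi|^4}\,\xi\otimes\xi,\qquad \xi=x-y. \tag{6}$$
Let $\Phi^1(x)$ and $\Phi^2(x)=\Phi^1(-x)$ be these matrices for the upper and lower half-planes, with pole at $0$. Then
$$(\Phi^1+\Phi^2)(se_1)=-2c_0\log|s|\,I+\text{const},\qquad s\ne0. \tag{7}$$

Define the Neumann matrix $N_j$ by $\Pi N_j(\cdot,y)F=0$ and
$$\int_{D_j}\sigma(N_j(\cdot,y)F):e(\phi)=F\cdot(\phi-\Pi\phi)(y)\qquad\text{for all }\phi\in C^1(\overline{D_j}).$$

**Lemma 6.** $N_j(x,y)=\Phi_y(x)+Q_y(x)$, where $|Q_y|\le C$ and $|\nabla Q_y(x)|\le C|x-y|^{-1/2}$.

*Proof.* Let $\nu$ be the outward normal. On $\partial D_j$ the function $(x-y)\cdot\nu(x)$ is $O(|x-y|^2)$, and its tangential derivative is $O(|x-y|)$. By (6), the traction of $\Phi_y$ on $\partial D_j\setminus\{y\}$ is bounded, with tangential derivative $O(1/|x-y|)$.

Thus $Q_y$ solves a traction problem with bounded data, and $\|Q_y\|_{W^{1,4}}\le C$. The local estimate on $B(x,|x-y|/2)$ gives the gradient bound. ∎

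**Lemma 7.** $P=P_{a,\beta}$ is a probability density with its maximum at $0$. It is jointly continuous and homogeneous of degree $-1$ in $(a,\beta,s)$, and
$$P(0)\asymp\frac1{a+\beta},\qquad \Big|a^2P(0)-\frac a\pi\Big|\le C\beta,\qquad P(s)\le C\,\frac{a+\beta}{s^2}\log\Big(2+\frac{|s|}{a+\beta}\Big).$$
If $S$ is bounded, $S=O(s^{-2}\log^2|s|)$ at infinity, and
$$(a^2+s^2)S(s)=\text{const}+\frac{2\beta}\pi\int\log|s-s'|\,S(s')\,ds', \tag{8}$$
then $S=(\int S)P$.

*Proof.* Extend $m$ by $0$ to $[0,a]$. It increases from $0$ to $1$, and integration by parts gives
$$P(s)=\frac1\pi\int\frac{y}{s^2+y^2}\,dm(y).$$
So $P$ is a mixture of Cauchy densities. Continuity follows by dominated convergence from $m\le1_{y>a}e^{-2\beta/y}$. Homogeneity then gives the first estimate.

The other two estimates follow from $1-m\le\frac\beta a\log\frac{y+a}{y-a}\le\frac{2\beta}{y-a}$ for $y>a$, together with
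$$\frac1a-\pi P(0)=\int_a^\infty\frac{1-m}{y^2}\,dy\quad(a>0),\qquad \pi s^2P(s)\le\int_0^{|s|}(1-m)\,dy .$$

For $\beta=0$, $P$ clearly solves (8). For $\beta>0$ we have $(y^2-a^2)m'=2\beta m$, so
$$\pi(a^2+s^2)P(s)-\pi a^2P(0)=\int\frac{s^2(y^2-a^2)}{y(s^2+y^2)}\,dm=\int\frac{2\beta s^2m\,dy}{y(s^2+y^2)}=\beta\int\log\Big(1+\frac{s^2}{y^2}\Big)dm .$$
The logarithmic potential of the Cauchy density of width $y$ is $\frac12\log(s^2+y^2)$. Hence $P$ solves (8).

It remains to consider a real solution with $\int S=0$. Multiply (8) by $S$ and integrate. The left side is $\int(a^2+s^2)S^2$. The right side is a nonpositive multiple of $\int|\hat S(\xi)|^2|\xi|^{-1}d\xi$. Hence $S=0$. ∎

## 3. Proof of Theorem 3

We may take $u$ and $f$ real. It suffices to prove (b) under the extra hypothesis
$$r|\nabla u|\le C\quad\text{in }B_{R/2}. \tag{H}$$
Indeed, if (a) fails, there is a sequence with $\ell\to0$, $\sup r|\nabla u|=1$, $f\to0$ in $L^4$, and, after subtracting constants, $u\to0$ in $H^1$. This contradicts (4) with $F=0$. Once (a) is known, (H) is automatic in (b).

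Assume (H). We pass to subsequences freely. By Lemma 4 and $u\to0$ in $H^1$, we have $\nabla u\to0$ uniformly in $B_{R/2}$ outside any neighbourhood of $0$. In particular $r^2|\nabla u|\to0$ uniformly.

### Step 1. The displacement in the inclusions

Let $t=\delta\sigma(u)|_+\nu$ be the traction on $\partial D$, so that $|t|\le C\delta/r$. In $D_j$,
$$u=b_j+\int_{\partial D_j}N_j(\cdot,y)t(y)\,ds(y),\qquad\|b_j-\Pi u\|_{C^{1,1/2}}\le C\delta, \tag{9}$$
where $b_j-\Pi u$ is the response to the body force $\delta f$.

Put $\vartheta(s)=\log^2(2+|s|/\ell)$, and let $s=|x-X_j|$. By Lemma 6, $N_j(x,y)-N_j(X_j,y)$ is $O(s/|y-X_j|)$ if $|y-X_j|>2s$. For the remaining $y$ it is
$$O\big(1+|\log(s/|x-y|)|+|\log(s/|y-X_j|)|\big).$$
Integrating against $\delta/r$ gives
$$|(u-b_j)(x)-(u-b_j)(X_j)|\le C\delta\,\vartheta(s),\qquad|(u-b_j)(X_j)|\le C\delta\log^2(1/\ell). \tag{10}$$
By (H), $|[u](0)|\le C\ell$. Therefore
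$$|J(u)|\le C\ell\log^2(1/\ell). \tag{11}$$
So far this step has used only (H) and the bound on $f$.

Since $u\to0$ in $H^1$, we have $b_j\to0$ in $C^{1,1/2}$. Hence $u\to0$ uniformly on $D$, and also on $G$ because $h|\nabla u|\to0$. Taylor expansion of $b_j$ gives
$$[u](s)=\Theta s+O(\ell\vartheta(s))+o(|s|^{3/2}),\qquad\Theta=\partial_1b_1(X_1)-\partial_1b_2(X_2)\to0. \tag{12}$$

### Step 2. The gap acts as a layer of springs

We claim that
$$\sup_Dr|\nabla u|\to0,\qquad\sup_Gr\,\big|\nabla u-h^{-1}[u]\otimes e_2\big|\to0. \tag{13}$$

Let $\Gamma^0$ be the Kelvin fundamental solution of $\operatorname{div}\sigma$. For $L\le r_0$ put
$$w_L=\Gamma^0*\operatorname{div}\big((1-\delta)\sigma(u)1_{G_L}\big).$$
Then
$$-\operatorname{div}\sigma(u-w_L)=\delta f\ \text{ in }B_L,\qquad\|w_L\|_{L^1(B_L)}\le CL\|\nabla u\|_{L^1(G_L)}. \tag{14}$$

For $x\in D\cap B_{r_0/2}$, let $d(x)=\operatorname{dist}(x,G)$. We have
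$$|\nabla w_L(x)|\le C\int_{G_L}\frac{dy}{r(y)|x-y|^2}.$$
In this integral, $2|x-y|^2\ge d(x)^2+|x_1-y_1|^2$ and $h(y_1)\le C(h(x_1)+|x_1-y_1|^2)$. Using $r(y)\ge\ell$ gives
$$|\nabla w_L(x)|\le C\Big(\frac{h(x_1)}{\ell\,d(x)}+\frac L\ell\Big). \tag{15}$$

For $L=r_0$ we split the integral instead. The region $r(y)<r(x)/2$ contributes $O(1)$, since there $|x-y|\ge r(x)/2$. Elsewhere $r(y)\ge c(r(x)+|y_1|)$. By (14), $\nabla(u-w_{r_0})$ is bounded in $B_{r_0/2}$. We obtain
$$r|\nabla u|\le C\big(h(x_1)/d(x)+r\log(2/r)\big)\quad\text{in }D\cap B_{r_0/2}. \tag{16}$$

Suppose that (13) fails at points $x^n$. Then $x^n\to0$, and by (16) their distance to $G$ is $O(h(s))$, where $s=x_1^n$. Let $X=(s,H_2(s))$ and
$$U_n(y)=\frac{r(X)}{h(s)}\big(u(X+h(s)y)-u(X)\big).$$
Here $h(s)/r(X)\to0$, and the rescaled gap tends to the strip $0<y_2<1$. By (H) and Lemma 4, $U_n$ converges locally and piecewise in $C^1$ to a globally Lipschitz field $U$.

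In each of the two half-planes, $U$ solves the Lamé system with zero traction, because $\delta\to0$. The boundary estimate on large half-disks shows that $\nabla U$ is constant there. By (16), this constant is zero.

By Lemma 5, $U$ in the strip is the linear interpolation of its constant boundary values. This contradicts the choice of $x^n$ and proves (13).

Put $T=A[u]/h$. The stress of a field with gradient $c\otimes e_2$ sends $e_2$ to $Ac$. Hence (13), (12) and (H) give
$$t=(-1)^j\delta\big(T+o(1/r)\big)\ \text{ on }\Sigma_j^{r_0},\qquad|T|\le o(1/r)+C\ell\vartheta/r^2. \tag{17}$$

### Step 3. The transmitted force

We claim that, uniformly for $\ell\le L\le r_0$,
$$\frac{(-1)^j}{\delta}\int_{\Sigma_j^L}t\,ds=\int_{-L}^LT\,ds+o(1)=F+o(1)+O\big(\ell\vartheta(L)/L\big). \tag{18}$$

Let $p=(x_2-H_2)/h$ be Keller's interpolating function. Then $\partial_2p=1/h$ and $|\partial_1p|\le C|x_1|/h$. Multiply $-\operatorname{div}\sigma(u)=f$ by $p$, or by $1-p$, and integrate over $G_L$. The lateral terms and the terms with $f$ are $o(1)$. So the left side of (18) equals $\int_{G_L}\sigma(u)\nabla p+o(1)$.

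By (H) and dominated convergence in $x_1$, we have $\int_G|x_1||\nabla u|/h\to0$. This disposes of the term with $\partial_1p$.

Write $\sigma(u)e_2=A\partial_2u+A'\partial_1u$ with a constant matrix $A'$. The first term contributes $\int_{-L}^LT$. For the second, let $u_{\rm av}(s)=\int_0^1u(s,H_2(s)+\theta h(s))\,d\theta$. Differentiating this formula gives
$$\int_{G_L}\frac{\partial_1u}{h}=u_{\rm av}(L)-u_{\rm av}(-L)+O\Big(\int_G\frac{|x_1||\nabla u|}h\Big)=o(1).$$
This proves the first equality in (18).

Equilibrium of $D_1$ gives $\int_{\partial D_1}t=-\delta\int_{D_1}f$, and $t=o(\delta)$ off $\Sigma_1^{r_0}$. Thus $\int_{-r_0}^{r_0}T\to F$.

Since $h(s)-h(-s)=O(|s|^{2+\alpha})$, the integrals $\int_{L<|s|<r_0}s\,h^{-1}ds$ are bounded. By (12),
$$\int_{L<|s|<r_0}T=o(1)+O(\ell\vartheta(L)/L).$$
This proves (18).

### Step 4. The scale $\ell$

We may assume that $(a,\beta_i,\delta)/\ell\to(a_*,\beta_{i*},\delta_*)$, where $(a_*,\beta_{i*})\ne0$. We may also assume that $[u](0)/\ell$ converges and that $\ell T(\ell\,\cdot)\to T_*$ weak-$*$ in $L^\infty$. By (17), $T_*=O(s^{-2}\log^2|s|)$ at infinity. By (18), $\int T_*=F$.

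In (9), the gradient of $b_j$ tends to $0$. By Lemma 6, the gradient of the $Q_y$ part is $O(\delta\ell^{-1/2})$. Consequently, locally uniformly up to the boundary,
$$\frac{u(X_j+\ell y)-u(X_j)}\ell\to U_j(y):=(-1)^j\delta_*\int\big(\Phi^j(y-se_1)-\Phi^j(-se_1)\big)T_*(s)\,ds. \tag{19}$$
To justify the limit, note that for bounded $y$ the range $|s|>k$ contributes $O(1/k)$. On $|s|\le k$ the rescaled kernels converge in $L^1(ds)$, since their singularities are logarithmic.

Thus $[u](\ell s)/\ell$ converges locally uniformly. Since $h(\ell s)/\ell^2\to\kappa(a_*^2+s^2)$, identity (7) gives
$$\kappa(a_*^2+s^2)A^{-1}T_*(s)=\text{const}+2c_0\delta_*\int\log|s-s'|\,T_*(s')\,ds' .$$
By Lemma 7, $T_{*,i}=F_iP_{a_*,\beta_{i*}}$. The uniform convergence of the jump also gives
$$\ell T(s_n)\to T_*(s)\qquad\text{whenever }s_n/\ell\to s, \tag{20}$$
provided $a_*^2+s^2>0$.

### Step 5. The case $a_*=s=0$ of (20)

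Now $\delta_*=1$ and $h(s_n)=o(\ell^2)$. Fix $\eta\in(0,1)$. By (10) and (H), $|u-u(0)|\le C\ell$ in $B_\ell$. Apply the interior estimate to (14) with $L=\eta\ell$, and use (15). For $x,x'\in D\cap B_{\eta\ell/2}$ this gives
$$|\nabla u(x)-\nabla u(x')|\le C\eta+C_\eta\Big(\frac{|x-x'|}\ell\Big)^{1/2}+\frac{Ch(x_1)}{\ell\, d(x)}+\frac{Ch(x_1')}{\ell\, d(x')},$$
with $C$ independent of $\eta$.

At $x'=\theta\ell e_2$, with $\theta>0$ fixed, the last term tends to $0$ and $\nabla u(x')\to\nabla U_1(\theta e_2)$. Taking both points of this form shows that $Z=\lim_{\theta\downarrow0}\nabla U_1(\theta e_2)$ exists. Taking only $x'$ of this form, and letting $\theta\to0$ and then $\eta\to0$, gives
$$|\nabla u(x)-Z|\le o(1)+\frac{Ch(x_1)}{\ell\, d(x)}\qquad\text{for }x\in D,\ |x|=o(\ell). \tag{21}$$

By (6) and (19),
$$\sigma(U_1)(\theta e_2)\,e_2=\frac2\pi\int\frac{\theta\,\xi\otimes\xi}{|\xi|^4}\,T_*(s)\,ds,\qquad\xi=(-s,\theta).$$
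The kernel is an approximate identity with integral $I$, and $T_*$ is continuous. Hence $\sigma(Zy)e_2=T_*(0)$.

Now rescale about $X=(s_n,H_2(s_n))$ by $\ell'=h(s_n)/\ell=o(\ell)$:
$$W_n(y)=\big(u(X+\ell'y)-u(X+\ell'e_2)\big)/\ell' .$$
The rescaled inclusions tend to the half-planes $\pm y_2>0$. Also $h(s_n+\ell'y_1)/h(s_n)\to1$ locally uniformly, because $|h'|\le C\sqrt h$ and $\ell'=o(\sqrt{h(s_n)})$.

The jumps $[W_n]$ are therefore locally bounded. By (17), the tractions of $W_n$ are $(-1)^jA[W_n]+o(1)$. By (21), $W_n$ is locally bounded in $L^2$ on each side, modulo a constant on the lower side. The local $W^{1,4}$ estimate and the bound on the jump then control that constant.

So on each side $W_n$ converges, locally uniformly up to the boundary and weakly in $W^{1,4}_{\rm loc}$, to a solution $W$ of
$$\int_{y_2\ne0}\sigma(W):e(\phi)+\int_{\mathbb R}A[W]\cdot[\phi]=0. \tag{22}$$
Here $\phi$ is any compactly supported field that is $H^1$ on each side.

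The field $Zy+A^{-1}T_*(0)1_{y_2>0}$ also solves (22). Let $V$ be $W$ minus this field. By (21), $|\nabla V|\le C/|y_2|$, so $\int_{B_k}|V|^2\le Ck^2\log^2k$ for large $k$. Testing (22) with a squared cutoff times $V$ gives
$$\int_{B_k\setminus\{y_2=0\}}|e(V)|^2+\int_{-k}^k|[V]|^2\le\frac C{k^2}\int_{B_{2k}}|V|^2\le C\log^2k. \tag{23}$$
By Korn's inequality on half-disks, $\nabla V$ satisfies the same bound.

For fixed $b$, apply the first inequality of (23) to $V(\cdot+be_1)-V$. Its right side is $O(k^{-2}\log^2k)$, so $[V]$ is constant. By (23), the constant is $0$. Thus $\ell T(s_n)=A[W_n](0)\to T_*(0)$, and (20) holds in all cases.

When $|s_n|/\ell\to\infty$, both $r|T|$ and $r|\mathsf P|$ tend to $0$, by (17) and Lemma 7. Together with (13), (20) and the continuity in Lemma 7, this proves (4).

### Step 6. Proof of (5)

By (17), $\int_{\partial D}|t|=o(\delta\log(1/\ell))$. For $x\in\overline{D_j}$, $s=|x-X_j|$ and $y\in\Sigma_j^{r_0}$, Lemma 6 gives
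$$N_j(x,y)=-c_0\log\max(s,|y_1|)\,I+O\big(1+\log_+(s/|x-y|)\big).$$
Insert this in (9) and use Fubini's theorem. Uniformly in $x$,
$$(u-\Pi u)(x)=c_0\int_{\min(s,r_0)}^{r_0}\frac{dL}L\int_{\Sigma_j^L}t\,ds+o\big(\delta\log(1/\ell)\big).$$
The inner integral is $O(\delta L/\ell)$ for $L\le\ell$, and is given by (18) otherwise. This proves the second part of (5). At $x=X_j$ it gives
$$J(u)=[u](0)+2c_0\delta\log(1/\ell)\,F+o\big(\delta\log(1/\ell)\big).$$
By (4) and Lemma 7,
$$[u](0)=\varepsilon A^{-1}\mathsf P(0)F+o(\ell)=\frac{\sqrt{\kappa\varepsilon}}\pi A^{-1}F+O(\delta)+o(\ell).$$
Finally, $0\le\log(\ell/\delta)\le\log(1+q)=o(q)$, so $\log(1/\ell)$ may be replaced by $\log(1/\delta)$. ∎

## 4. A self-adjoint comparison problem

On $\mathcal V=H^1(B_R;\mathbb C^2)$, let $\mathfrak t(u,v)$ be the elastic energy form, on $|x|>R$, of the bounded static extensions of the traces. Put
$$\mathfrak b(u,v)=\int_{B_R}\chi\sigma(u):e(\bar v)+\delta\,\mathfrak t(u,v)+\delta(u,v)_D,\qquad \mathfrak b(u)=\mathfrak b(u,u).$$
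Korn's inequality on $B_R$ and on each $D_j$ gives
$$\delta\|u\|^2_{H^1(B_R)}+\|u-\Pi u\|^2_{H^1(D)}\le C\,\mathfrak b(u). \tag{24}$$

Let $\iota:(\mathcal V,\mathfrak b)\to L^2(D)$ be restriction, and put $K=\iota\iota^*$. Write the eigenvalues of $K$ as $(\Lambda_j+\delta)^{-1}$, where $0=\Lambda_1=\Lambda_2\le\Lambda_3\le\cdots$. The first two correspond to constants.

**Proposition 8.** $\Lambda_j\sim\delta E_j$ for $j=3,4$; $\ \Lambda_j\sim\zeta_j\asymp1/q$ for $j=5,6$; and $\Lambda_7\ge c>0$.

*Proof. Hinge motions.* Let $\mathcal V_0=\{v\in\mathcal V:e(v)=0\text{ in }D^0\}$. Restriction maps $\mathcal V_0$ onto $\mathcal H$. Indeed, at $\varepsilon=0$ finite energy requires $\int|[v]|^2/h<\infty$, which forces $J(v)=0$. Conversely, if $[v]=O(|s|)$, linear interpolation across the gap has finite energy.

For $v\in\mathcal V_0$, extended slightly beyond $B_R$, put $v_\varepsilon(x)=v(x_1,\psi(x_2))$, where
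$$\psi(s)=|s|-\varepsilon/2\quad(s\ge-\varepsilon/2),\qquad\psi(s)=s+\varepsilon/2\quad(s\le-\varepsilon/2).$$
Then $v_\varepsilon\to v$ in $\mathcal V$, and $v_\varepsilon|_D=v|_{D^0}$ under our identification.

If $\mathfrak b(u_n)\le C\delta$, then by (24) a subsequence converges weakly in $\mathcal V$, and strongly in $L^2$, to some $u\in\mathcal V_0$. Since $e(v_\varepsilon)=0$ in $D$,
$$\delta^{-1}\mathfrak b(u_n,v_\varepsilon)\to\int_{B_R}\sigma(u):e(\bar v)+\mathfrak t(u,v)+(u,v)_{D^0}\qquad(v\in\mathcal V_0). \tag{25}$$
Apply this to $u_n=\delta\iota^*\phi$. Viewing $\mathcal E$ as an operator on $\mathcal H$, we get
$$\delta K\phi\to(\mathcal E+1)^{-1}\phi\qquad(\phi\in\mathcal H). \tag{26}$$

*The other rigid motions.* For $F\in\mathbb R^2$, let $f_F\in\mathcal R$ represent the functional $F\cdot J$. These fields span $\mathcal R\ominus\mathcal H$. Computing in the basis of translations and rotations about the centroids gives
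$$\int_{D_1}f_F=F,\qquad\|f_F\|^2=MF\cdot F .$$

Put $u_F=\delta\iota^*f_F$. Then $\mathfrak b(u_F)=\delta F\cdot J(u_F)\le C\delta$, and $u_F$ solves the equation of Theorem 3 with $f=(f_F-u_F)1_D$. By (24) and Theorem 3(a), hypothesis (H) holds. By (11), $J(u_F)\to0$, and then $u_F\to0$ in $\mathcal V$ by (24). Theorem 3(b) now gives
$$(Kf_F,f_{F'})=\mathsf CF\cdot F'+o(q),\qquad\mathfrak b(u_F)\le C\delta^2q. \tag{27}$$

Also $\mathfrak b(u_F,v_\varepsilon)=0$ for $v\in\mathcal V_0$. Applying (25) to $u_F/\sqrt{\delta q}$ shows that every limit point is zero. Hence
$$\|u_F\|_{L^2(D)}=o\big(\sqrt{\delta q}\big),\qquad\text{that is,}\qquad \|Kf_F\|=o\big(\sqrt{q/\delta}\big). \tag{28}$$

*Conclusion.* By (26)–(28), the quadratic form of $K$ on $\mathcal R$ is $1+o(1)$ times the direct sum of $\delta^{-1}(\mathcal E+1)^{-1}$ and $f_F\mapsto\mathsf CF\cdot F$. By min–max, the nonzero eigenvalues of $\Pi K\Pi$ are asymptotic to
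$$\delta^{-1},\quad \delta^{-1},\quad \frac1{\delta(1+E_3)},\quad \frac1{\delta(1+E_4)},\quad \zeta_5^{-1},\quad \zeta_6^{-1}.$$
All six tend to infinity. By (24), $\|(1-\Pi)\iota\|\le C$, so the singular values of $\iota$ and $\Pi\iota$ differ by $O(1)$. Since $\delta q\to0$, the proposition follows. ∎

## 5. Proof of Theorem 1

The outgoing fundamental solution satisfies $\Gamma^\omega(x)=\Gamma^1(\omega x)$. The Kelvin matrix is $\Gamma^0=c_1\log|x|\,I-c_2\,x\otimes x/|x|^2$ for a constant $c_2$. The Hankel series therefore gives, for the single layer potential on the fixed circle $\partial B_R$,
$$S^\omega\varphi=S^0\varphi+(c_1\log\omega+c)\int_{\partial B_R}\varphi+O(\omega^2\log\omega)\varphi ,$$
as maps $H^{-1/2}\to H^{1/2}$. The tractions of $S^\omega\varphi$ and $S^0\varphi$ differ by $O(\omega^2\log\omega)\varphi$ in $H^{-1/2}$.

On a circle, $S^0$ acts on constants as a scalar, and it is an isomorphism between the mean-zero subspaces. So $S^\omega$ is uniformly invertible for small $\omega$. By the jump relation, the outgoing extension of $u$ satisfies
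$$-\int_{\partial B_R}\sigma(u)\nu\cdot\bar v=\mathfrak t(u,v)+g(\omega)\langle u\rangle\cdot\langle\bar v\rangle+O(\omega^2\log\omega)\|u\|_{H^1}\|v\|_{H^1}.$$
Here $\langle\cdot\rangle$ is the mean on $\partial B_R$, and $g(\omega)=-1/(c_1\log\omega+c_R)$ for a constant $c_R$.

Consequently (1) is equivalent to
$$\mathcal A(z)u:=\big(I-(z+\delta)\iota^*\iota+\mathcal B(z)\big)u=0\quad\text{in }(\mathcal V,\mathfrak b), \tag{29}$$
where $\mathcal B$ is holomorphic for small $\omega$ with $\operatorname{Re}\omega>0$, and
$$\mathfrak b(\mathcal Bu,v)=\delta g\,\langle u\rangle\cdot\langle\bar v\rangle+O(\delta\omega^2\log\omega)\|u\|_{H^1}\|v\|_{H^1}.$$
The remainder includes the mass of $B_R\setminus D$. By (24),
$$\|\mathcal B\|\le C/|\log|\omega||,$$
uniformly in $\varepsilon$ and $\delta$. Multiplicities of resonances are those of the Fredholm family $\mathcal A$, in the sense of Gohberg and Sigal [12].

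The operator $\mathcal A_0=\mathcal A-\mathcal B$ is normal. Its spectrum consists of $1$ and the numbers $(\Lambda_j-z)/(\Lambda_j+\delta)$. A resonance therefore satisfies
$$|z-\Lambda_j|\le\|\mathcal B\|(\Lambda_j+\delta)\quad\text{for some }j .$$
For small $\omega_0$, this forces $j\le6$. Then $|\omega|^2\le C/(\tau^2q)\to0$, so $\|\mathcal B\|=o(1)$. Hence either $z=o(\delta)$, or $z\sim\Lambda_j$ for some $j\in\{3,\dots,6\}$.

**The four larger resonances.** Fix a small $\theta>0$ and take the union of the disks $|z-\Lambda_j|<\theta\Lambda_j$, $3\le j\le6$. On its boundary, $\|\mathcal A_0^{-1}\|\le C/\theta$. By the operator Rouché theorem [12], each component contains as many resonances as eigenvalues $\Lambda_j$. Since $\theta$ is arbitrary, Proposition 8 gives the formulas for $z_3,\dots,z_6$.

**The two smallest resonances.** For $z=o(\delta)$, split $\mathcal V$ into the constants and their $\mathfrak b$-orthogonal complement. The block of $\mathcal A$ on the complement is uniformly invertible, and the off-diagonal blocks are $O(g)$. The Schur complement is the $2\times2$ matrix
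$$\big(g(\omega)/|D|-z/\delta\big)I+O(g^2).$$

If it is singular, then $|\omega|^2|\log|\omega||\asymp\delta/\tau^2$, and $\delta/\tau^2\to0$ by (3). So $\log\omega\sim-\frac12\log(\tau^2/\delta)$, and
$$z\sim z_*:=\frac{2\delta}{c_1|D|\log(\tau^2/\delta)} .$$
On $|z-z_*|\le z_*/2$ the matrix equals $\delta^{-1}\big((z_*-z)I+o(z_*)\big)$. By Rouché's theorem, its determinant has exactly two zeros there. ∎

## 6. Proof of Theorem 2

**(a)** By (29), $\mathfrak b(u)\le2(|z|+\delta)$. So (24) gives
$$\|u\|_{H^1(D)}\le C,\qquad\|u\|_{H^1(B_R)}\le C(1+|z|/\delta)^{1/2}\le C(\delta q)^{-1/2}.$$
Hence $\|\nabla u\|_{L^2}\le C|z|/\delta$ for $j\ge3$. For $j=1,2$, the block decomposition in §5 gives $\|\nabla u\|_{L^2}\le C|g|\le C|z|/\delta$.

The mode solves the equation of Theorem 3 with
$$f=\frac z\delta\big(1_D+\delta\tau^{-2}1_{D^c}\big)u .$$
Moreover
$$\delta\tau^{-2}\|u\|_{L^4(B_R)}\le C\sqrt{\delta q}/(\tau^2q)\to0. \tag{30}$$
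Thus $\|f\|_{L^4}\le C|z|/\delta$, and Theorem 3(a) applies.

**(b)** By (a), hypothesis (H) holds and $f$ is bounded. Step 1 of §3 gives
$$[u](s)=\Theta s+O(\ell\vartheta(s))+O(|s|^{3/2}),$$
where now $|\Theta|\ge c$. At $s=k\ell$, with $k$ large and fixed, this gives $|[u]|/h\ge c'/\ell$.

**(c)** The function $\delta u/z$ has $H^1$ norm $O(\sqrt{\delta q})$, which tends to $0$. By (30), Theorem 3(b) applies to it along any subsequence on which $F$ converges. This gives the profile.

*The vector $F$.* Write $\Pi u=\phi+f_{F^\circ}$ with $\phi\in\mathcal H$ and $F^\circ\in\mathbb C^2$. Testing (29) with the fields $v_\varepsilon$, for which $\mathfrak b(v_\varepsilon)\le C\delta$, gives $\|\phi\|\le C\sqrt{\delta q}$. By (24), $\|u-\Pi u\|\le Cq^{-1/2}$. Hence $|F^\circ|\asymp1$ and $F=F^\circ+o(1)$.

Next test (29) with $u_{F'}$, for $F'\in\mathbb R^2$. By the definition of $u_{F'}$ and by (24), (27) and (28),
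$$\mathfrak b(u,u_{F'})=\delta MF^\circ\cdot F',\qquad\mathfrak b(\mathcal Bu,u_{F'})=o(\delta),\qquad(u,u_{F'})_D=\delta\mathsf CF^\circ\cdot F'+o(\delta q).$$
Thus $(M-z\mathsf C)F\to0$. The formula for $\|\nabla u\|_\infty$ follows from the profile and Lemma 7.

*The bound $C/r^2$.* By (5), $\|u\|_{L^\infty(D)}\le C+C|z|\log(1/\delta)\le C$. We claim that $u$ is uniformly bounded on $B_R$ as well.

If not, put $\tilde u=u/\|u\|_{L^\infty(B_R)}$ along a sequence on which this norm tends to infinity. A ball $B(x,c(\varepsilon+|x|^2))$ meets at most one inclusion. So Lemma 4 gives
$$|\nabla\tilde u|\le C/(\varepsilon+|x|^2)\quad\text{in }B_{3R/4}.$$
Outside $B_{R/2}$, the argument of §5 represents $\tilde u$ as a single layer potential with bounded density of mean $O(1/|\log\omega|)$.

Hence $\tilde u$ converges, locally uniformly away from $0$, to a bounded field that solves the static system outside $D^0$ and vanishes on $D^0$. Caccioppoli's inequality, with logarithmic cutoffs at $0$ and at infinity, shows that this limit is zero.

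The points of $\overline{B_R}$ where $|\tilde u|=1$ therefore lie in $G$ and tend to $0$. Rescaling about them by $h(x_1)$ gives a nonzero bounded solution in a strip with zero boundary values. This contradicts Lemma 5 and proves the claim.

Lemma 4 now gives $|\nabla u|\le C/(\varepsilon+|x|^2)$, which is at most $C/r^2$ for $|x|\ge\ell$. For $|x|\le\ell$, use (a) and $\delta q\ge\ell$. ∎
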